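\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Exponential moments and optimal rigidity\\ for the Bessel$_\beta$ point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotics of the joint exponential moments of the counting function at the hard edge of the Laguerre $\beta$-ensemble, for every $\beta>0$ and including the constant factor. The error bound is optimal. It is also uniform in the positions of the discontinuities, which may approach each other or lie on different scales. For $\beta=2$, this removes a logarithm and the compactness assumption on the positions from a theorem of Charlier. As an application, we find the almost sure size of the largest deviation of the points. This shows that the global rigidity bound of Charlier and Claeys is sharp, as had been conjectured.
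\end{abstract}

\section{Introduction and statement of results}

A log-gas is a random configuration of points that repel each other through a logarithmic potential, at an inverse temperature $\beta>0$. When $\beta=2$ the correlation functions are determinants, and precise asymptotics can be extracted from Riemann--Hilbert problems. This tool is not available for general $\beta$. Here we obtain asymptotics of the same precision at a hard edge, for all $\beta$, by probabilistic means.

\paragraph{Bessel$_\beta$ point process.} Fix $\beta>0$ and $\alpha>-1$, and put $\hat\alpha=\frac\beta2(\alpha+1)-1$. Consider $n$ points of $(0,\infty)$ with density proportional to
\begin{equation}\label{laguerre}
\prod_{i<j}|\xi_i-\xi_j|^\beta\prod_{j=1}^n\xi_j^{\hat\alpha}e^{-\beta\xi_j/(8n)} .
\end{equation}
Ram\'irez and Rider \cite{RR} proved that any fixed number of the smallest points converge jointly in law as $n\to\infty$. The limit $0<\xi_1<\xi_2<\cdots$ is the Bessel$_\beta$ point process. For $\beta=2$ it is the determinantal process with the Bessel kernel of order $\alpha$, normalized as in \cite{Ch}.

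\paragraph{Exponential moments and thinning.} Let $N(x)=\#\{j:\xi_j\le x\}$. For $0=x_0<x_1<\dots<x_m$ and $\vec u\in\R^m$ we study
\[
E(\vec x,\vec u)=\E\Big[\prod_{j=1}^m e^{u_jN(x_j)}\Big].
\]
Suppose that $s_j=e^{u_j+\dots+u_m}\le 1$ for all $j$, and delete the points of $(x_{j-1},x_j]$ independently with probability $s_j$. Then $E(\vec x,\vec u)$ is the probability that $(0,x_m]$ is left empty.

\paragraph{Known results.} Take first $\beta=2$. The large $r$ asymptotics of $E(r\vec x,\vec u)$ are due to Bothner, Its and Prokhorov \cite{BIP} for $m=1$, and to Charlier \cite[Theorem 1.1]{Ch} for all $m$. The error in \cite{Ch} is $O(r^{-1/2}\log r)$, for $x_j$ that stay in a compact subset of $(0,\infty)$ and apart from each other. Large values of $\alpha$ are treated in \cite{CL}. Charlier and Claeys \cite{CC} deduced the rigidity bound
\begin{equation}\label{CC}
\limsup_{j\to\infty}\frac{|\sqrt{\xi_j}/\pi-j|}{\log j}\le\frac1\pi\qquad\text{almost surely},
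\end{equation}
and its sharpness is conjectured in \cite[Remark 3]{Ch} and \cite[Remark 1.3]{CC}. Sharp rigidity is known for several other models, among them Sine$_\beta$ \cite{HP}, one-cut unitary ensembles \cite{CFLW} and the finite Laguerre unitary ensemble \cite{LY}.

For general $\beta$, Holcomb \cite{Ho} proved a central limit theorem and a large deviation principle for $N(x)$. On the circle, Fisher--Hartwig formulas for $\beta$-ensembles were conjectured by Forrester and Frankel \cite{FF}. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} have recently proved such formulas, including real exponential weights on the counting function. Their model is rotation invariant and has no edge. We know of no earlier counterpart of \cite[Theorem 1.1]{Ch} for general $\beta$.

\paragraph{Main results.} Put $c_0=\frac1{2\beta}-\frac\alpha2-\frac14$ and
\[
\mu(x)=\frac{\sqrt x}{\pi}+c_0,\qquad \sigma^2(x)=\frac{\log(4\sqrt x)}{\beta\pi^2},\qquad \Sigma(x,x')=\frac1{\beta\pi^2}\log\frac{\sqrt x+\sqrt{x'}}{|\sqrt x-\sqrt{x'}|}.
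\]
By Stirling's formula,
\begin{equation}\label{Gbeta}
\mathcal G_\beta(u)=\lim_{n\to\infty}n^{-\frac{u^2}{2\beta\pi^2}}\prod_{j=0}^{n}\frac{\Gamma(1+\frac{j\beta}2)^2}{\Gamma(1+\frac{j\beta}2+\frac{iu}{2\pi})\Gamma(1+\frac{j\beta}2-\frac{iu}{2\pi})}
\end{equation}
defines an even entire function, which is positive on $\R$. The error will be measured by
\[
\omega=\min_{1\le j\le m}\big(\sqrt{x_j}-\sqrt{x_{j-1}}\big),\qquad \kappa=\min\{1,2/\beta\}.
\]
Thus $\omega/\pi$ is roughly the smallest expected number of points in one of the intervals.

\begin{theorem}\label{main}
Let $\beta>0$, $\alpha>-1$, $m\ge1$ and $u_*>0$. There is $C=C(\alpha,\beta,m,u_*)$ such that, for all $\vec u\in[-u_*,u_*]^m$ and all $\vec x$ with $\omega\ge1$,
\begin{equation}\label{mainformula}
\log E(\vec x,\vec u)=\sum_{j=1}^m\Big(u_j\mu(x_j)+\frac{u_j^2}2\sigma^2(x_j)+\log\mathcal G_\beta(u_j)\Big)+\sum_{i<j}u_iu_j\Sigma(x_i,x_j)+\Delta,
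\end{equation}
where $|\Delta|\le C\omega^{-\kappa}$.
\end{theorem}

\begin{remark}
For $\beta=2$ the product \eqref{Gbeta} telescopes, and $\mathcal G_2(u)=G(1+\frac u{2\pi i})G(1-\frac u{2\pi i})$ with $G$ the Barnes function. Replacing $\vec x$ by $r\vec x$, we recover \cite[Theorem 1.1]{Ch} with the smaller error $O(r^{-1/2})$. Moreover $\Delta\to0$ as soon as the expected number of points in each interval tends to infinity, however slowly.
\end{remark}

The exponent $\kappa$ cannot be improved, for any $\alpha$ and $\beta$.

\begin{proposition}\label{sharp}
Let $m=1$ and fix $u=\pi v\neq0$. There is $c_2\in\mathbb C$, nonzero if $\beta>2$, such that as $x\to\infty$,
\[
\Delta=\frac{c_1}{\sqrt x}+\Re\big(c_2e^{2i\sqrt x}x^{(iv-1)/\beta}\big)+o(x^{-\kappa/2}),\qquad c_1=\Big(\frac{4\alpha^2-1}8+\frac{\beta-2}{4\beta^2}\Big)v+\frac{v^3}{4\beta^2}.
\]
\end{proposition}

With a bounded error, no condition on the positions is needed. Estimates of this kind for Toeplitz determinants are due to Fahs \cite{Fa}.

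\begin{corollary}\label{uniform}
Uniformly for all $k_1,\dots,k_m\ge0$ and $\vec u\in[-u_*,u_*]^m$,
\[
\log\E\prod_{j=1}^m e^{u_j(N(k_j^2)-k_j/\pi)}=\frac1{2\beta\pi^2}\sum_{i,j=1}^m u_iu_j\log\frac{1+k_i+k_j}{1+|k_i-k_j|}+O(1).
\]
\end{corollary}
\begin{proof}
If the $k_j$ are integers, discard those equal to $0$, merge equal ones and apply Theorem \ref{main}. In general, round $k_j$ up when $u_j\ge0$ and down otherwise. This can only increase $\sum u_jN(k_j^2)$, and it changes the deterministic terms by $O(1)$. The opposite rounding gives the lower bound.
\end{proof}

\begin{corollary}\label{variance}
As $x\to\infty$,
\[
\E N(x)=\mu(x)+O(x^{-\kappa/2}\log x),\qquad \operatorname{Var}N(x)=\sigma^2(x)+\mathcal G_\beta''(0)+O(x^{-\kappa/2}\log^2x).
\]
\end{corollary}
\begin{proof}
The entire function $f(u)=e^{-u^2\sigma^2(x)/2}\,\E e^{u(N(x)-\mu(x))}-\mathcal G_\beta(u)$ is $O(x^{-\kappa/2})$ on $[-1,1]$ and $O(x^C)$ on the unit disk. The two-constants theorem on each half-disk shows that $f=O(x^{-\kappa/2})$ for $|u|\le1/\log x$. Cauchy's estimates for $f'(0)$ and $f''(0)$ give the claim.
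\end{proof}

The uniformity in Theorem \ref{main} also gives the optimal rigidity. In particular, equality holds in \eqref{CC}.

\begin{theorem}\label{rigid}
For all $\beta>0$ and $\alpha>-1$, and for either sign, almost surely
\[
\lim_{n\to\infty}\frac1{\log n}\max_{j\le n}\ \pm\Big(\frac{\sqrt{\xi_j}}\pi-j\Big)=\frac1\pi\sqrt{\frac2\beta}.
\]
\end{theorem}

\begin{remark}
We keep $\vec u$ bounded. We do not treat the process conditioned on a hard gap, which is the second topic of \cite{Ch}, or the transition $s_1\to0$ left open there.
\end{remark}

\paragraph{Outline.} Section \ref{s2} expresses $N$ through a Pr\"ufer phase. It also gives a differential identity which determines the exponential moments of the phases up to a factor $M$. Section \ref{s3} computes these moments off the real axis, and Section \ref{s4} finds $M$ by approaching the axis. Theorem \ref{main} and Proposition \ref{sharp} are proved in Section \ref{s5}, and Theorem \ref{rigid} in Section \ref{s6}. The appendix evaluates one constant.

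\paragraph{Approach.} Phase equations at the hard edge go back to \cite{RR,Ho}, and the Dirac operator viewpoint to Valk\'o and Vir\'ag \cite{VV}. We remove oscillating terms by correctors, a classical averaging device that is also used in \cite{CMNN}. Gaussian behavior off the axis comes from Johansson's loop equation method \cite{Jo}, applied to the limiting process; see \cite{BH} for the bulk and soft edge equations. The comparison of the real axis with its neighborhood, and the diffusion \eqref{rho}, are taken from the work of Chhaibi and Najnudel \cite{CN} on the circle. The hard edge offers no exact one-point formula. We get around this by showing that the same diffusion appears near each discontinuity, so that the constant can be read off from the circular model.

\section{Pr\"ufer phases and a differential identity}\label{s2}

Constants may depend on $\alpha,\beta,m,u_*$ throughout. We write $\mathbb H$ for the upper half-plane.

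\subsection{The phases}
Let $B$ be a two-sided Brownian motion, and put
\[
\nu=\alpha+\tfrac12,\qquad V_t=\nu t+\sqrt{2/\beta}\,B_t,\qquad S(t)=\int_t^0e^{s-2V_s}ds,\qquad \mathsf m(dt)=e^{t+2V_t}dt .
\]
After the substitution $x=-2t$, \cite[Theorem 1]{RR} states that the $1/\xi_j$ can be realized as the eigenvalues of the operator with kernel $S(\max\{t,t'\})$ on $L^2((-\infty,0),\mathsf m)$. This operator is positive, and its trace $\int_{-\infty}^0S\,d\mathsf m$ is almost surely finite. Let $P_t(z),Q_t(z)$ be the entire functions that solve
\[
\partial_tP=-ze^{t-2V_t}Q,\qquad \partial_tQ=ze^{t+2V_t}P,\qquad (P_{-\infty},Q_{-\infty})=(1,0).
\]
Thus $P_t=1-z^2\int_{-\infty}^t(S(t')-S(t))P_{t'}\,\mathsf m(dt')$. For $t_1<\dots<t_n<t_{n+1}=0$ one has $\det S(\max\{t_i,t_j\})_{i,j\le n}=\prod_{i\le n}(S(t_i)-S(t_{i+1}))$. Hence the Neumann series for $P_0$ is a Fredholm series, and
\begin{equation}\label{product}
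P_0(z)=\prod_j(1-z^2/\xi_j).
\end{equation}
Define
\[
\mathcal E_t=e^{V_t}P_t-ie^{-V_t}Q_t,\qquad b_t=\frac{e^{V_t}P_t+ie^{-V_t}Q_t}{\mathcal E_t}.
\]
We have $\partial_t\Im(\bar PQ)=\Im z\,e^t(e^{2V_t}|P|^2+e^{-2V_t}|Q|^2)$. It follows that $\mathcal E_t$ has no zero in $\overline{\mathbb H}$, that $|b_t|<1$ in $\mathbb H$, and that $|b_t|=1$ on $\R$. For $z\in\overline{\mathbb H}$ let
\[
\theta_t(z)=-\Im\log\mathcal E_t(z),\quad\text{with }\theta_t(0)=0,\qquad X_t(z)=\theta_t(z)-e^t\,\Re z .
\]
On $\R$ we have $b_t=e^{2i\theta_t}$, and $\theta_t$ is nondecreasing by the Cauchy--Riemann equations. Direct differentiation gives the Stratonovich equations
\begin{equation}\label{sde}
db_t=2ize^tb_t\,dt+(1-b_t^2)\circ dV_t,\qquad dX_t=-\Im b_t\circ dV_t .
\end{equation}
The fields $P_t,b_t,\theta_t$ depend only on the increments of $B$ before time $t$. Shifting time shows that
\begin{equation}\label{scaling}
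(P_t,b_t,\theta_t)(\,\cdot\,)\overset{d}{=}(P_0,b_0,\theta_0)(e^t\,\cdot\,).
\end{equation}
Since $2e^{V_t}P_t=\mathcal E_t(1+b_t)$, we have in $\mathbb H$
\begin{equation}\label{thetaP}
\theta_t=-\Im\log P_t+\arg(1+b_t),
\end{equation}
where $\log P_t$ is real on $i\R_+$ and $|\arg(1+b_t)|<\pi/2$. Let $z\to k>0$ and use \eqref{product}, together with right-continuity at the zeros of $P_0$. This gives
\begin{equation}\label{count}
N(k^2)=\lfloor\theta_0(k)/\pi+\tfrac12\rfloor .
\end{equation}

\subsection{A loop equation}
For $y,y'>0$ let $W(y)=\sum_j(\xi_j+y)^{-1}$ and
\[
R(y,y')=\sum_j\frac{\xi_j}{(\xi_j+y)(\xi_j+y')^2}=-\partial_{y'}\frac{yW(y)-y'W(y')}{y-y'} .
\]

\begin{lemma}\label{loop}
All exponential moments of $W(y)$ are finite. Let $F=f(W(y_1),\dots,W(y_q))$, where $f$ is $C^1$ and bounded with bounded gradient. Then
\begin{equation}\label{loopeq}
\E\Big[F\Big(\tfrac\beta2yW(y)^2+(\tfrac\beta2-1)yW'(y)+\hat\alpha W(y)-\tfrac\beta8\Big)\Big]=\sum_{l=1}^q\E\big[\partial_lf\;R(y,y_l)\big].
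\end{equation}
\end{lemma}
\begin{proof}
Integrate by parts in \eqref{laguerre} along the vector field $\sum_j\frac{\xi_j}{\xi_j+y}\partial_{\xi_j}$. There is no boundary term, as $\hat\alpha>-1$. This proves \eqref{loopeq} for $n$ points, with the extra term $\frac{\beta y}{8n}W(y)\ge0$ in the bracket.

For $n$ points $W(y)$ is bounded, so we may take $F=e^{pW(y)}$ with $p\ge0$. Put $\phi(p)=\log\E F$. Since $|yW'|\le W$ and $R(y,y)\le W/y$, Jensen's inequality gives
\[
\tfrac\beta2y\,\phi'(p)^2\le\tfrac\beta8+(C+p/y)\phi'(p).
\]
Hence $\phi'(p)\le C(y^{-1/2}+y^{-1}+py^{-2})$. This bounds the exponential moments uniformly in $n$. It also gives
\[
\E\sum_{\xi_j>y}(1+\xi_j)^{-1}\le2\,\E W(y)\le Cy^{-1/2}\qquad(y\ge1).
\]
The smallest points converge in law, so all the sums in \eqref{loopeq} converge jointly in law. They are uniformly integrable, and we can let $n\to\infty$.
\end{proof}

By \eqref{product} and \eqref{thetaP}, $\sup_K|\theta_0|\le\pi/2+C_KW(1)$ for bounded $K\subset\overline{\mathbb H}$. With \eqref{scaling}, this shows that $\sup_K|X_t|$ has all exponential moments, locally uniformly in $t$.

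\subsection{Differential identity}
Fix $z_1,\dots,z_m\in\overline{\mathbb H}$ and $\vec v=\vec u/\pi$. Put $\lambda_j=v_j^2/(2\beta)$ and $\lambda=\sum\lambda_j$. For a smooth function $h(t,b_1,\dots,b_m)$, with the $b_j$ in the closed unit disk, write
\[
[h]_t=\E\Big[e^{\sum_jv_jX_t(z_j)}h\big(t,b_t(z_1),\dots,b_t(z_m)\big)\Big],\qquad Z(t)=[1]_t,\qquad\langle h\rangle_t=\frac{[h]_t}{Z(t)} .
\]
Let $\partial_j,\bar\partial_j$ be the derivatives in $b_j,\bar b_j$, and set
\begin{gather*}
\mathcal T=2i\sum_j(z_jb_j\partial_j-\bar z_j\bar b_j\bar\partial_j),\qquad \A=\nu\Y+\tfrac1\beta\Y^2,\qquad \Y=\sum_j(\Y_j^++\Y_j^-),\\
\Y_j^+=\bar\partial_j-b_j^2\partial_j+\tfrac{iv_j}2b_j,\qquad \Y_j^-=\partial_j-\bar b_j^2\bar\partial_j-\tfrac{iv_j}2\bar b_j .
\end{gather*}
It\^o's formula and \eqref{sde} give
\begin{equation}\label{identity}
\frac d{dt}[h]_t=\big[(\partial_t+e^t\mathcal T+\A)h\big]_t .
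\end{equation}
The stochastic integral has mean zero by the moment bound above.

Say that $h$ has \emph{charge} $l\in\mathbb Z^m$ if the rotations $b_j\mapsto e^{i\phi_j}b_j$ multiply it by $e^{il\cdot\phi}$. The operator $\Y_j^\pm$ changes the charge by $\pm e_j$. Therefore
\[
\A=\A_0+\sum_{l\in\mathcal L}\A_l,\qquad\mathcal L=\{\pm e_j,\ \pm e_i\pm e_j\}\setminus\{0\},
\]
where $\A_l$ changes the charge by $l$. On functions of the variables $\rho_j=|b_j|^2$, one computes
\begin{equation}\label{A0}
\A_0=\sum_j\mathcal H_j,\qquad\mathcal H_j=\tfrac2\beta(1-\rho_j)^2\partial_{\rho_j}\rho_j\partial_{\rho_j}+\lambda_j\rho_j .
\end{equation}
We call $\vec k\in\R^m$ \emph{separated} if $k_j-k_{j-1}\ge1$ for all $j$, with $k_0=0$. In that case $|l\cdot\vec k|\ge1$ for all $l\in\mathcal L$.

\begin{lemma}\label{basic}
(a) If $\Im z_j\ge\eps>0$ for all $j$, then $|\log Z(t')-\log Z(t)|\le Ce^{-t}/\eps$ for $t'\ge t$.

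(b) If $\vec z=\vec k$ is separated, there is $M=M(\vec k,\vec v)>0$ such that $\log Z(t)=\lambda t+\log M+O(e^{-t})$.

The constants do not depend on $\vec z$.
\end{lemma}
\begin{proof}
We have $(\log Z)'=\langle\A1\rangle$. Here $\A1$ is $\sum\lambda_j\rho_j$ plus a linear combination of monomials in the $b_j,\bar b_j$, of degree $1$ or $2$ and with charges in $\mathcal L$. Each monomial $h$ satisfies $\mathcal Th=\zeta h$ for some $\zeta$. By \eqref{identity}, $\frac d{dt}\langle h\rangle=\zeta e^t\langle h\rangle+O(1)$. Dividing by $\zeta e^t$ and integrating by parts, we get
\[
\Big|\int_t^{t'}\langle h\rangle_s\,ds\Big|\le\frac{Ce^{-t}}{|\zeta|}.
\]
In case (a), $\Re\zeta\le-2\eps$ for all the monomials, including $\rho_j$. In case (b), $\rho_j=1$, and $|\zeta|=2|l\cdot\vec k|\ge2$ for the others.
\end{proof}

\section{Large $t$ asymptotics with $\Im z_j>0$}\label{s3}

\begin{proposition}\label{gauss}
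For $z_1,\dots,z_m\in\mathbb H$,
\[
\lim_{t\to\infty}\log Z(t)=c_0\sum_jv_j(\pi-2\arg z_j)+\frac1{2\beta}\sum_{i,j}v_iv_j\log\frac{|z_i+z_j|}{|z_i-\bar z_j|}.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{basic}(a), the exponential moments of $X_t(z)$ are bounded for $t\ge0$, locally uniformly in $z\in\mathbb H$. So it is enough to prove convergence in law to the corresponding Gaussian vector.

Put $s=e^t$, and $D_t(w)=\partial_w\log P_t(iw)-s$ for $\Re w>0$. By \eqref{thetaP},
\begin{equation}\label{harm}
\Im\big(\log P_t(iw)-sw\big)=\arg(1+b_t(iw))-X_t(iw).
\end{equation}
The left side is harmonic. By interior estimates, the suprema of $D_t$ and its derivatives on compact sets have bounded moments of all orders. In particular $(D_t)_{t\ge0}$ is tight in the space of analytic functions.

By \eqref{product} and \eqref{scaling}, we may realize $D_t$ through $W(s^2w^2)=(s+D_t(w))/(2ws^2)$. Take $y=s^2w^2$ and $y'=s^2w'^2$ with $w,w'>0$. Up to errors $O(s^{-2})$ in $L^1$, the bracket in \eqref{loopeq} equals $\frac\beta{4s}(D_t(w)-2c_0/w)$, and
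\[
2w's^2R(y,y')=-\partial_{w'}\frac{w(s+D_t(w))-w'(s+D_t(w'))}{2s^2(w^2-w'^2)}=\frac1{2s(w+w')^2}.
\]
Hence every limit point $D$ satisfies, for $w,w_l>0$ and $F=f(D(w_1),\dots,D(w_q))$,
\[
\E\big[F\,(D(w)-2c_0/w)\big]=\sum_l\frac2{\beta(w+w_l)^2}\,\E[\partial_lf].
\]
Taking $f$ to be a complex exponential shows that $D$ is Gaussian on $(0,\infty)$, with mean $2c_0/w$ and covariance $2/(\beta(w+w')^2)$. By analyticity the same holds for $\Re w>0$.

Next, \eqref{identity} with $\vec v=0$ gives $\frac d{dt}\E|b_t(z)|^2=-4\Im z\,e^t\,\E|b_t(z)|^2+O(1)$. So $b_t(z)\to0$ in $L^2$. By \eqref{harm}, the variables $X_t(iw)$ converge jointly in law to $-\frac1{2i}\int_{\bar w}^wD$. These have mean $-2c_0\arg w$ and covariance $\frac1\beta\log\frac{|w+w'|}{|w+\bar w'|}$. It remains to put $z=iw$.
\end{proof}

\section{Large $t$ asymptotics with $\Im z_j=0$}\label{s4}

Let $C_\beta(v)$ be the limit \eqref{Gbeta} at $u=\pi v$ with the factor $j=0$ omitted. Thus
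\begin{equation}\label{Cbeta}
\mathcal G_\beta(\pi v)=\frac{\sinh(\pi v/2)}{\pi v/2}\,C_\beta(v).
\end{equation}

\begin{proposition}\label{M}
The factor $M$ in Lemma \ref{basic}(b) is
\[
M=\prod_je^{\pi c_0v_j}(4k_j)^{\lambda_j}C_\beta(v_j)\ \prod_{i<j}\Big(\frac{k_j+k_i}{k_j-k_i}\Big)^{v_iv_j/\beta}.
\]
\end{proposition}

\subsection{A model diffusion}
Consider the diffusion on $[0,1]$ given by
\begin{equation}\label{rho}
d\rho=\big(-e^\tau\rho+\tfrac2\beta(1-\rho)^2\big)d\tau+2\sqrt{\rho/\beta}\,(1-\rho)\,dB_\tau .
\end{equation}
For fixed $A>0$ and $\tau\le A$, put
\[
g_v(\tau,\rho)=\E\Big[\exp\Big(-\frac{v^2}{2\beta}\int_\tau^A(1-\rho_s)\,ds\Big)\,\Big|\,\rho_\tau=\rho\Big].
\]
Let $\mathsf w$ be a complex Brownian motion with $d\mathsf w\,d\bar{\mathsf w}=d\tau$. Then \eqref{rho} describes $|b|^2$ for the solution of
\[
db=-\big(\tfrac12e^\tau+\tfrac2\beta\big)b\,d\tau+\sqrt{2/\beta}\,(d\bar{\mathsf w}-b^2d\mathsf w).
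\]
This equation has smooth coefficients and preserves the closed unit disk. By the smoothness of stochastic flows \cite{Ku}, $g_v(\tau,|b|^2)$ is smooth up to the boundary. Hence $g_v$ is smooth on $(-\infty,A]\times[0,1]$, and
\begin{equation}\label{backward}
(\partial_\tau-e^\tau\rho_j\partial_{\rho_j}+\mathcal H_j-\lambda_j)\,g_{v_j}(\tau,\rho_j)=0,\qquad g_{v_j}(A,\cdot)=1 .
\end{equation}
Two solutions of \eqref{rho} with the same noise stay ordered \cite[Theorem IX.3.7]{RY}. The drift is decreasing in $\rho$, so their distance is a supermartingale. Therefore
\begin{equation}\label{lip}
0\le g_v(\tau,1)-g_v(\tau,\rho)\le\frac{v^2}{2\beta}(A-\tau)(1-\rho).
\end{equation}
Also $g_v(\tau,1)$ is nondecreasing in $\tau$, so that $\chi_A(v)=\lim_{\tau\to-\infty}g_v(\tau,1)$ exists.

\begin{lemma}\label{match}
For each $\tau\le A$ and all small $\eps$, let $\pi_\tau^\eps$ be a positive measure on $[0,1]^m$. Assume that there are constants $M$ and $C$ such that for every $\tau\le0$,
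\begin{itemize}
\item[(i)] $\limsup_{\eps\to0}\big(|\pi^\eps_\tau(1)-M|+\sum_j\pi^\eps_\tau(1-\rho_j)\big)\le Ce^\tau$;
\item[(ii)] $\pi^\eps_A(1)-\pi^\eps_\tau\big(\prod_jg_{v_j}(\tau,\rho_j)\big)\to0$ as $\eps\to0$.
\end{itemize}
Then $\pi_A^\eps(1)\to M\prod_j\chi_A(v_j)$.
\end{lemma}
\begin{proof}
By \eqref{lip} and $0\le g_v\le1$, every limit point of $\pi_A^\eps(1)$ is within $O((1+A-\tau)e^\tau)$ of $M\prod_jg_{v_j}(\tau,1)$. Let $\tau\to-\infty$.
\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{constant}
$\lim_{A\to\infty}e^{Av^2/(2\beta)}\chi_A(v)=1/C_\beta(v)$.
\end{lemma}

\subsection{Proof of Proposition \ref{M}}
Here $\vec k$ is fixed and constants may depend on it. Take $z_j=k_j+i\eps$. Write $t_\tau=\tau-\log(4\eps)$ and $\{h\}_t=e^{-\lambda t}[h]_t$. We verify the hypotheses of Lemma \ref{match} for $\pi^\eps_\tau(h)=\{h\}_{t_\tau}$. We always assume that $0\le t\le t_A$ and $\eps t_A\le1$.

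On functions of charge $l$ we have $\mathcal T=2il\cdot\vec k-\eps\mathcal D$, where $\mathcal D=2\sum_j(b_j\partial_j+\bar b_j\bar\partial_j)$. For real $h$ of charge $0$, define the real functions
\[
h^\circ=\sum_{l\in\mathcal L}\frac{\A_lh}{2il\cdot\vec k},\qquad\tilde h=h-e^{-t}h^\circ .
\]
The terms $\A_lh$ then cancel in \eqref{identity}, and
\begin{equation}\label{avg}
\frac d{dt}\{\tilde h\}=\big\{(\partial_t-\eps e^t\mathcal D+\A_0-\lambda)h\big\}-e^{-t}\big\{(\partial_t-1-\eps e^t\mathcal D+\A-\lambda)h^\circ\big\}.
\end{equation}

\paragraph{Step 1: total mass.} Let $\eta_j=1-\rho_j$. For $h=1$, \eqref{avg} reads
\begin{equation}\label{mass}
\frac d{dt}\{\tilde1\}=-\sum_j\lambda_j\{\eta_j\}+O\big((e^{-t}+\eps)\{1\}\big).
\end{equation}
Since $\tilde1=1+O(e^{-t})$, Gronwall's lemma gives $\{1\}_t\le C$.

\paragraph{Step 2: distance to the unit circle.} The operators $\Y_i^\pm$ map polynomial multiples of $\eta_j$ to polynomial multiples of $\eta_j$. Also $\A_0\eta_j\le\lambda\eta_j$ by \eqref{A0}. So $\tilde\eta_j=\eta_j(1+O(e^{-t}))$, and \eqref{avg} gives
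\[
\frac d{dt}\{\tilde\eta_j\}\le Ce^{-t}\{\eta_j\}+C\eps e^t .
\]
For a large fixed $T_0$ and $t\ge T_0$, it follows that $\{\eta_j\}_t\le C(\{\eta_j\}_{T_0}+\eps e^t)$.

To bound the initial value, write $b=b_{T_0}$, and let $\mathsf P$ be the harmonic measure of $\mathbb H$ at $z_j$. As $|b|=1$ on $\R$,
\[
1-|b(z_j)|^2=\int|b(y)-b(z_j)|^2\,\mathsf P(dy)\le\int|b(y)-b(k_j)|^2\,\mathsf P(dy).
\]
By monotonicity, $\E|b(y)-b(k_j)|^2\le4|\E\theta_{T_0}(y)-\E\theta_{T_0}(k_j)|$. For $y>0$ we have $\E\theta_{T_0}(y)=\E\theta_{T_0+\log y}(1)$, which is locally Lipschitz in $y$ by \eqref{sde}. Splitting the integral at $|y-k_j|=\sqrt\eps$ gives $\E(1-|b(z_j)|^2)\le C\sqrt\eps$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eta}
\{\eta_j\}_t\le C(\eps^{1/4}+\eps e^t),\qquad T_0\le t\le t_A .
\end{equation}

\paragraph{Step 3: the two hypotheses.} Integrating \eqref{mass} and using \eqref{eta}, we get for $T_0\le T\le t$
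\[
\{1\}_t=\{1\}_T+O(e^{-T}+\eps e^t+\eps^{1/4}t_A).
\]
As $\eps\to0$, dominated convergence and Lemma \ref{basic}(b) give $\{1\}_T\to M+O(e^{-T})$. Take $t=t_\tau$, let $\eps\to0$, and then let $T\to\infty$. With \eqref{eta}, this proves (i).

For (ii), take $h=\prod_jg_{v_j}(t+\log4\eps,\rho_j)$. On such functions $\mathcal D=4\sum\rho_j\partial_{\rho_j}$, so the first term on the right of \eqref{avg} vanishes by \eqref{backward}. On $[t_\tau,t_A]$, both the second term and $\tilde h-h$ are $O_{A,\tau}(\eps)$. This proves (ii).

\paragraph{Step 4: conclusion.} Lemma \ref{match} gives $\{1\}_{t_A}\to M\prod\chi_A(v_j)$. By Lemma \ref{basic}(a),
\[
(4\eps)^\lambda Z(\infty)=e^{\lambda A}\{1\}_{t_A}\,e^{O(e^{-A})}.
\]
Let $\eps\to0$ and then $A\to\infty$. By Lemma \ref{constant}, the right side tends to $M/\prod C_\beta(v_j)$. By Proposition \ref{gauss}, the left side tends to
\[
\prod_je^{\pi c_0v_j}(4k_j)^{\lambda_j}\prod_{i<j}\Big(\frac{k_j+k_i}{k_j-k_i}\Big)^{v_iv_j/\beta}.
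\]
This completes the proof. \qed

\section{Proof of Theorem \ref{main} and Proposition \ref{sharp}}\label{s5}

Put $e^t=\omega$ and $z_j=k_j=\sqrt{x_j}/\omega$, so that $\vec k$ is separated. The constants in this section do not depend on $\vec k$. Let $\vartheta_j\in[-\frac\pi2,\frac\pi2)$ be $\theta_t(k_j)$ reduced modulo $\pi$. By \eqref{scaling} and \eqref{count},
\begin{equation}\label{EZ}
E(\vec x,\vec u)=e^{\sum_jv_j\sqrt{x_j}}\,Z(t)\,\big\langle e^{-\vec v\cdot\vec\vartheta}\big\rangle_t ,
\end{equation}
where $\langle\cdot\rangle_t$ is the same weighted average as before. Lemma \ref{basic}(b) and Proposition \ref{M} give $Z(t)$. In view of \eqref{Cbeta}, Theorem \ref{main} will follow from
\begin{equation}\label{equi}
\big\langle e^{-\vec v\cdot\vec\vartheta}\big\rangle_t=\prod_j\frac{\sinh(\pi v_j/2)}{\pi v_j/2}+O(e^{-\kappa t}).
\end{equation}
Both the left side and the product are bounded above and below, so we may assume that $t$ is large.

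For $n\in\mathbb Z^m$, write $b^n=e^{2in\cdot\vec\vartheta}$ and $p_n=\langle b^n\rangle_t$. The product in \eqref{equi} is the mean of $e^{-\vec v\cdot\vec\vartheta}$ under the uniform law. By the Koksma--Hlawka and Erd\H{o}s--Tur\'an--Koksma inequalities \cite[Theorems 1.14 and 1.21]{DT}, the error in \eqref{equi} is at most
\begin{equation}\label{ETK}
\frac CK+C\sum_{0<|n|_\infty\le K}\frac{|p_n|}{\prod_j\max\{1,|n_j|\}}.
\end{equation}
We take $K=\lfloor e^{3t/2}\rfloor$, and split the sum at $|n|=e^{\delta t}$, where $\delta=\kappa/(4m+32)$.

\subsection{Low frequencies}
On the torus, $\Y_j^\pm b^n=\pm\frac i2(v_j+2in_j)b^{n\pm e_j}$. Hence
\[
\A b^n=(\lambda-\Lambda_n)b^n+\sum_{l\in\mathcal L}c_{n,l}b^{n+l},\qquad\Lambda_n=\tfrac2\beta(|n|^2-in\cdot\vec v),\qquad|c_{n,l}|\le C(1+|n|)^2 .
\]
Write $\mathsf e_l=\exp(2i(l\cdot\vec k)e^t)$ and $q_n=M^{-1}e^{-\lambda t}\mathsf e_{-n}[b^n]_t$. Then $q_0=1+O(e^{-t})$, $|q_n|\le q_0$ and $p_n=\mathsf e_nq_n/q_0$. By \eqref{identity},
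\[
q_n'=-\Lambda_nq_n+\sum_{l\in\mathcal L}c_{n,l}\,\mathsf e_l\,q_{n+l}.
\]
We introduce a corrector again:
\begin{equation}\label{corr}
\tilde q_n=q_n-e^{-t}\sum_{l\in\mathcal L}\frac{c_{n,l}}{2il\cdot\vec k}\,\mathsf e_l\,q_{n+l}.
\end{equation}
It satisfies
\begin{equation}\label{ode}
\tilde q_n'+\Lambda_n\tilde q_n=e^{-t}\sum_{|n'-n|_1\le4}d_{n,n'}\,\mathsf e_{n'-n}\,q_{n'},
\end{equation}
with constants $|d_{n,n'}|\le C(1+|n|)^4$. We solve \eqref{ode} from time $0$. Using only $|q_{n'}|\le C$, we find
\begin{equation}\label{first}
|q_n|\le C|n|^4e^{-\kappa t/2}\qquad(n\ne0).
\end{equation}
Fix $n_0>4$ with $2n_0^2/\beta\ge3$. For $|n|\ge n_0$, the index $n'=0$ does not occur in \eqref{corr} or \eqref{ode}. Inserting \eqref{first} there gives $|q_n|\le C|n|^8e^{-(1+\kappa/2)t}$. So the range $n_0\le|n|\le e^{\delta t}$ contributes $O(e^{-(1+\kappa/4)t})$ to \eqref{ETK}.

Now let $0<|n|<n_0$. If $\Re\Lambda_n\ne1$, then \eqref{ode} gives $q_n=O(e^{-t}+e^{-\Re\Lambda_nt})$. If $\Re\Lambda_n=1$, it gives $q_n=O(te^{-t})$. Thus $q_n=O(e^{-\kappa t})$, except possibly when $\beta=2$ and $|n|=1$.

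In that case, the terms with $n'\ne0$ in \eqref{ode} are $O(e^{-3t/2})$ by \eqref{first}. The term with $n'=0$ leads to the integral
\[
\int_0^te^{(\Lambda_n-1)s}e^{-2i(n\cdot\vec k)e^s}q_0(s)\,ds .
\]
Since $|n\cdot\vec k|\ge1$ and $q_0'=O(1)$, an integration by parts shows that this integral is bounded, and that it converges as $t\to\infty$. So $q_n=O(e^{-t})$ here too.

\subsection{High frequencies}
The following lemma shows that the remaining terms of \eqref{ETK} sum to $O(t^me^{-2t})$. It therefore completes the proof of \eqref{equi} and of Theorem \ref{main}.

\begin{lemma}\label{high}
If $|n|\ge e^{\delta t}$, then $|p_n|\le Ce^{-2t}$.
\end{lemma}
\begin{proof}
Condition on the past at time $t-1$, and write $X^j_s=X_s(k_j)$ and $\hat n=n/|n|$. Put
\[
F=\sum_j\hat n_j(X^j_t-X^j_{t-1}),\qquad G=\exp\sum_jv_j(X^j_t-X^j_{t-1}).
\]
As $Z(t-1)\le CZ(t)$, it suffices to show that $|\E[e^{2i|n|F}G]|\le Ce^{-2t}$, uniformly in the values $X^j_{t-1}$.

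We use Malliavin calculus on $[t-1,t]$; see \cite[Sections 1.5 and 2.1--2.3]{Nu}. The equation for $X^j$ is $dX^j=-\sin(2X^j+2k_je^s)\circ dV_s$. Its coefficients and all their derivatives in $X^j$ are bounded independently of $k_j$ and $s$. Hence $F$ and $G$ are uniformly bounded in every space $\mathbb D^{q,p}$. The derivative of $F$ is
\[
\mathsf D_sF=-\sqrt{2/\beta}\sum_j\hat n_j\sin(2X^j_s+2k_je^s)\,e^{I^j_t-I^j_s},
\]
where $dI^j=-2\cos(2X^j+2k_je^s)\circ dV_s$.

Let $\ell=e^{-at}$, with $a\in(0,\frac12]$ to be chosen. The It\^o processes $X^j$ and $I^j$ have bounded coefficients. So they all oscillate by at most $\ell^{1/4}$ on $[t-\ell,t]$, outside an event whose probability is $O(\ell^p)$ for every $p$. Since $\vec k$ is separated, for any constants $\phi_j$ we have
\[
\int_{t-\ell}^t\Big(\sum_j\hat n_j\sin(\phi_j+2k_je^s)\Big)^2ds=\frac\ell2+O(e^{-t}).
\]
Hence, for large $t$, $\Theta:=\|\mathsf DF\|^2\ge\ell/(2\beta)$ outside that event.

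Let $\psi:\R\to[0,1]$ be smooth, with $\psi=0$ below $\frac1{4\beta}$ and $\psi=1$ above $\frac1{2\beta}$. Replacing $G$ by $H_0=G\psi(\Theta/\ell)$ costs $O(\ell^p)$ for every $p$. Put $H_{i+1}=\mathsf D^*(H_i\,\mathsf DF/\Theta)$, where $\mathsf D^*$ is the divergence. Integration by parts gives
\[
|\E[e^{2i|n|F}H_0]|\le(2|n|)^{-q}\,\E|H_q| .
\]
Every $H_i$ vanishes on $\{\Theta<\ell/(4\beta)\}$, and $\mathsf D^*$ is continuous between the Sobolev spaces. So $\E|H_q|\le C_q\ell^{-r_q}$, where $r_q\ge2$ depends only on $q$. Choose $q\ge3/\delta$ and then $a=1/r_q$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}
Now $m=1$, $k_1=1$ and $e^t=\sqrt x$. For large $t$, the function $f(\vartheta)=\sum_{|n|<n_0}p_ne^{-2in\vartheta}$ takes values in $[0,2]$. Apply \eqref{ETK} to the average of the weighted law of $\vartheta$ and the probability measure $(2-f)\,d\vartheta/\pi$. The Fourier coefficients of this average vanish for $0<|n|<n_0$, and the others contribute $o(e^{-t})$. So in \eqref{EZ} we may replace the law of $\vartheta$ by $f\,d\vartheta/\pi$, which gives
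\begin{equation}\label{expansion}
e^\Delta=\sum_{|n|<n_0}\frac{(-1)^nv}{v+2in}\,\mathsf e_nq_n+o(e^{-t}).
\end{equation}

\paragraph{The case $\beta\le2$.} Treat \eqref{ode} as in the exceptional case above. For $n\ne0$ this gives $\tilde q_n=o(e^{-t})$, except that a constant multiple of $e^{-\Lambda_nt}$ must be added when $\beta=2$ and $n=\pm1$. This multiple accounts for the term with $c_2$.

By \eqref{corr} and \eqref{first}, $\mathsf e_n(q_n-\tilde q_n)=-e^{-t}c_{n,-n}/(2in)+o(e^{-t})$ for $n\neq0$, where $c_{n,-n}=0$ if $|n|>2$. For $n=0$, \eqref{ode} gives $q_0=1-d_{0,0}e^{-t}+o(e^{-t})$, with $d_{0,0}=-\sum_lc_{0,l}c_{l,-l}/(2il)$. The non-oscillating coefficient of $e^{-t}$ in \eqref{expansion} is therefore
\[
\sum_{l=\pm1,\pm2}\frac{c_{l,-l}}{2il}\Big(c_{0,l}-\frac{(-1)^lv}{v+2il}\Big).
\]
Here $c_{n,\pm1}=\pm\frac{i\nu}2(v+2in)$ and $c_{n,\pm2}=-\frac1{4\beta}(v+2in)(v+2in\pm2i)$. Substituting these values gives $c_1$.

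\paragraph{The case $\beta>2$.} By \eqref{ode}, $q_0-1$ and the $q_n$ with $|n|\ge2$ are $o(e^{-\kappa t})$. For complex $w$, let $M_t(w)=e^{-w^2t/(2\beta)}\,\E e^{wX_t(1)}$. Then $q_1=e^{-\Lambda_1t}M_t(v+2i)/M$.

The computation leading to \eqref{ode} for $n=0$ remains valid with $w$ in place of $v$. By Lemma \ref{basic}(b) at $\Re w$, the corrector and the right side are now $O(e^{((\Im w)^2/(2\beta)-1)t})$. Hence $M_t$ converges locally uniformly in the strip $|\Im w|<\sqrt{2\beta}$, which contains $v+2i$. By Proposition \ref{M} and analytic continuation, the limit is $e^{\pi c_0w}4^{w^2/(2\beta)}C_\beta(w)$. This has no zero with $|\Im w|\le2$. So the terms $n=\pm1$ of \eqref{expansion} give the claim, with $c_2\ne0$. \qed

\section{Proof of Theorem \ref{rigid}}\label{s6}

Fix a sign and let $Y(k)=\pm\pi\sqrt\beta\,(N(k^2)-k/\pi)$. Since $N(\xi_j)=j$ and $N$ is constant between the points, it suffices to prove that almost surely
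\begin{equation}\label{maxY}
\frac1{\log R}\sup_{k\le R}Y(k)\to\sqrt2 .
\end{equation}
By monotonicity of $N$, we may restrict to integers $k$. Put $\mathcal K(Y(k),Y(k'))=\log\frac{1+k+k'}{1+|k-k'|}$ and extend $\mathcal K$ bilinearly. Corollary \ref{uniform} says that
\begin{equation}\label{K}
\log\E e^U=\tfrac12\mathcal K(U,U)+O(1)
\end{equation}
for any linear combination $U$ of boundedly many $Y(k)$ with bounded coefficients. In particular $\PP(Y(k)>\gamma\log k)\le Ck^{-\gamma^2/2}$ for fixed $\gamma>0$. This is summable when $\gamma>\sqrt2$, which gives the upper bound in \eqref{maxY}.

For the lower bound we use Kistler's multiscale second moment method \cite{Ki}. Fix $\gamma\in(0,\sqrt2)$ and an integer $J\ge3$. Then choose a small $\delta>0$, and finally a large integer $p$. Let $R$ be a large integer, $L=\log R$ and $I=\{R,\dots,2R-1\}$. For $k\in I$ put $Y_J(k)=Y(k)$ and
\[
Y_l(k)=\frac1p\sum_{i=1}^pY(k+iR^{1-l/J})\quad(1\le l<J),\qquad U_l(k)=Y_l(k)-Y_1(k).
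\]
For $k,k'\in I$, define $y\in[0,1]$ by $1+|k-k'|=R^{1-y}$. Then
\begin{equation}\label{cov}
\mathcal K(Y_l(k),Y_{l'}(k'))=\big(\min\{l/J,l'/J,y\}+O(1/p)\big)L+O_p(1),
\end{equation}
with an absolute constant in $O(1/p)$. Indeed, suppose that $l\le l'$ and $l<J$, and fix a point occurring in $Y_{l'}(k')$. All but at most one of the $p$ points in $Y_l(k)$ are at distance $\asymp_p\max\{R^{1-l/J},R^{1-y}\}$ from it. The case $l=l'=J$ is immediate.

Let $w_k=e^{\gamma U_J(k)}/\E e^{\gamma U_J(k)}$. Let $G_k$ be the event that
\[
Y(k)\ge\big(\gamma(1-\tfrac1J)-\delta\big)L\qquad\text{and}\qquad U_l(k)\le\big(\gamma\tfrac{l-1}J+\delta\big)L\quad\text{for }1\le l<J .
\]
Put $S=R^{-1}\sum_{k\in I}w_k\mathbf 1_{G_k}$. Below, $c>0$ is independent of $R$.

\paragraph{First moment.} Apply the exponential Markov inequality with parameter $\delta$ to each condition in $G_k$. By \eqref{K} and \eqref{cov}, $\E[w_k\mathbf 1_{G_k^c}]\le CR^{-\delta^2/2+O(1/p)}$. Thus $\E S=1-O(R^{-c})$.

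\paragraph{Distant pairs.} Suppose that $y\le1/(2J)$. The points occurring in $U_J(k)$ and $U_J(k')$ are then at least $R^{1-1/J}$ apart, so Theorem \ref{main} applies with error $O(R^{-c})$. The one-point terms cancel in $\E[w_kw_{k'}]$. The coefficients of $U_J(k)$ sum to zero, so the cross terms add up to $O(R^{1-1/J}/|k-k'|)$. Hence $\E[w_kw_{k'}]=1+O(R^{-c})$.

\paragraph{Close pairs.} Suppose that $y>1/(2J)$. Put $l=\min\{J-1,\max\{1,\lfloor Jy\rfloor\}\}$ and $a=(l-1)/J$, so that $y-2/J\le a\le(y-1/J)_+$. We use
\[
\mathbf 1_{G_k}\le\exp\big(-\gamma U_l(k)+\gamma(\gamma a+\delta)L\big).
\]
By \eqref{K} and \eqref{cov},
\[
\E[w_kw_{k'}\mathbf 1_{G_k}]\le CR^{\gamma^2((y-1/J)_+-a/2)+\gamma\delta+O(1/p)}\le CR^{\gamma^2y/2+\gamma\delta+O(1/p)} .
\]
Summing, these pairs contribute at most $CR^{-(1-\gamma^2/2)/(2J)+\gamma\delta+O(1/p)}$ to $\E S^2$. This is $O(R^{-c})$ if $\delta$ is small and $p$ is large.

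\medskip
We conclude that $\operatorname{Var}S=O(R^{-c})$, and so $\PP(S=0)=O(R^{-c})$. By the Borel--Cantelli lemma along $R=2^n$, the lower limit in \eqref{maxY} is almost surely at least $\gamma(1-1/J)-\delta$. This can be made arbitrarily close to $\sqrt2$. \qed

\section{Appendix: proof of Lemma \ref{constant}}

We apply Lemma \ref{match}, with $m=1$, to the Killip--Nenciu model \cite{KN} of the circular $\beta$-ensemble. We drop the index from $v$, $\lambda$ and $\mathcal H$. Let $a_1,a_2,\dots$ be independent, rotation invariant variables in the unit disk, with $\PP(|a_j|^2>x)=(1-x)^{\beta j/2}$. For $0<r\le1$ put
\[
\mathsf b_0=r,\qquad \mathsf b_j=r\,\frac{\mathsf b_{j-1}-\bar a_j}{1-a_j\mathsf b_{j-1}},\qquad S_j=\sum_{i=1}^j\arg(1-a_i\mathsf b_{i-1}).
\]
Thus $S_j=\Im\log\Phi_j^*(r)$, where $\Phi_j^*$ is the reversed orthogonal polynomial with Verblunsky coefficients $a_1,\dots,a_j$. We need two facts.

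First, for $r<1$ and every $\beta>0$, $S_j$ converges almost surely to a centered Gaussian variable of variance $-\frac1\beta\log(1-r^2)$. This is \cite[Proposition 3.1]{CN}; see also \cite[Proposition 2]{LN}.

Second, for $r=1$ the summands of $S_j$ are independent, and are distributed as $\arg(1-a_i)$. Since $\E|a_j|^{2n}=n!/(1+\beta j/2)_n$, the binomial series and Gauss's formula for ${}_2F_1(1)$ give
\[
\E e^{v\arg(1-a_j)}=\frac{\Gamma(1+\beta j/2)^2}{|\Gamma(1+\beta j/2+iv/2)|^2}.
\]
Hence $j^{-\lambda}\E e^{vS_j}\to C_\beta(v)$ when $r=1$.

Now let $\eps=1-r^2$ and $\rho_j=|\mathsf b_j|^2$. Write $[f]_j=\E[e^{vS_j}f(\rho_j)]$ and $\{f\}_j=j^{-\lambda}[f]_j$. We take $\pi_\tau^\eps=\{\cdot\}_{\lfloor e^\tau/\eps\rfloor}$.

We have $\E|a_j|^2=\frac2{\beta j}+O(j^{-2})$ and $\E|a_j|^3=O(j^{-3/2})$. For smooth $f$, a Taylor expansion in $a_j$ and rotation invariance give
\begin{equation}\label{onestep}
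\E\Big[e^{v\arg(1-a_jb)}f\Big(\Big|\frac{b-\bar a_j}{1-a_jb}\Big|^2\Big)\Big]=f(|b|^2)+\frac1j\mathcal Hf(|b|^2)+O_f(j^{-3/2}),
\end{equation}
uniformly for $|b|\le1$. In particular,
\begin{equation}\label{dmass}
[1]_j=\big(1+O(j^{-3/2})\big)[1]_{j-1}+\frac\lambda j[\rho]_{j-1},
\end{equation}
and so $\{1\}_j\le C$.

\paragraph{Hypothesis (i).} We have
\[
1-\rho_j=\eps+r^2(1-\rho_{j-1})\frac{1-|a_j|^2}{|1-a_j\mathsf b_{j-1}|^2}.
\]
The angular mean of the last fraction is at most $1$, so the event $|a_j|>\frac12$ contributes $O(j^{-3/2})$. On its complement we expand as in \eqref{onestep}. This gives
\[
[1-\rho]_j\le\big(1+\lambda/j+Cj^{-3/2}\big)[1-\rho]_{j-1}+\eps[1]_j ,
\]
whence $\{1-\rho\}_j\le C\eps j$. Then \eqref{dmass} shows that $\{1\}_j=\{1\}_J+O(J^{-1/2}+\eps j)$ for $j\ge J$. Let $\eps\to0$ and then $J\to\infty$. By the second fact, (i) holds with $M=C_\beta(v)$.

\paragraph{Hypothesis (ii).} Let $f_j=g_v(\log(\eps j),\cdot)$ for $\lfloor e^\tau/\eps\rfloor\le j\le e^A/\eps$. Note that $f(r^2\rho)=f(\rho)-\eps\rho f'(\rho)+O_f(\eps^2)$. By \eqref{onestep} and \eqref{backward},
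\[
\{f_j\}_j-\{f_{j-1}\}_{j-1}=O_{A,\tau}(\eps^{3/2}).
\]
There are $O_A(1/\eps)$ steps, so (ii) follows.

\paragraph{Conclusion.} Let $y_j=[\rho]_j/[1]_j$. By \eqref{onestep}, $\eps y_{j-1}\le y_{j-1}-y_j+C/j$. Dividing by $j$ and summing by parts, we get $\sum_{j>J}y_{j-1}/j\le C/(\eps J)$. Then \eqref{dmass} gives
\[
\log\big([1]_j/[1]_J\big)=O\big((\eps J)^{-1}+J^{-1/2}\big)\qquad(j\ge J).
\]
The same bound with $2v$ in place of $v$ shows that $e^{vS_j}$ is uniformly integrable. By the first fact, $[1]_j\to\eps^{-\lambda}$ as $j\to\infty$. Now take $J=\lfloor e^A/\eps\rfloor$ and let $\eps\to0$. Lemma \ref{match} yields
\[
1=e^{\lambda A}C_\beta(v)\chi_A(v)\,e^{O(e^{-A})},
\]
which proves Lemma \ref{constant}. \qed

\end{document}
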